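# Dictatorship and Participation under Pairwise Comparison Preferences

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomized voting rules return lotteries, so their efficiency and incentives depend on how voters compare lotteries. Under *pairwise comparison* (PC) preferences, a voter prefers the lottery that is more likely to yield the better alternative. Brandt, Lederer, and Suksompong have shown that, with at least four alternatives, no anonymous and neutral rule combines PC-efficiency with either PC-strategyproofness or strict PC-participation. We determine what happens without these symmetry assumptions. With at least 4 alternatives and 3 voters, every PC-efficient and PC-strategyproof rule is a dictatorship, and both bounds are optimal. By contrast, PC-efficiency and strict PC-participation are compatible as soon as either anonymity or neutrality is dropped. This answers an open question of those authors.

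## 1 Introduction

The Gibbard–Satterthwaite theorem [13, 16] says that every efficient and strategyproof deterministic voting rule for at least three alternatives is dictatorial. Randomization offers a way out. If voters compare lotteries by stochastic dominance (SD), then following a randomly drawn voter is both efficient and strategyproof [14].

Stochastic dominance leaves many lotteries incomparable. The *pairwise comparison* extension completes it: a voter prefers $p$ to $q$ if a draw from $p$ is more likely to beat an independent draw from $q$ than to lose to it. These preferences have escaped other classical impossibilities. They admit Arrovian aggregation [4], and they allow maximal lotteries to avoid the no-show paradox [7].

Brandt, Lederer, and Suksompong [11] proved two limits of this approach, settling questions of Brandt [8]. For four or more alternatives, PC-efficiency conflicts with PC-strategyproofness, and it conflicts with strict PC-participation. Both theorems assume anonymity and neutrality. They therefore say nothing about rules that weight voters unequally or break ties by a fixed order of the alternatives. For the second theorem, the authors explicitly leave open whether the two assumptions are needed.

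We settle both cases, and the answers are opposite (Table 1).

| PC-efficiency and … | anonymous and neutral | anonymous | neutral | no symmetry assumed |
|---|---|---|---|---|
| PC-strategyproofness | impossible [11] | impossible (Thm 1) | only dictatorships (Thm 1) | only dictatorships (Thm 1) |
| strict PC-participation | impossible [11] | possible (Thm 3) | possible (Thm 3) | possible (Thm 3) |

*Table 1: Results for $m\ge4$ alternatives. The first row assumes $n\ge3$ voters.*

Our approach resembles that of Brandt, Geist, and Peters [9]. Their computer-generated proofs of the no-show paradox exploit the symmetry of a *profile* while assuming no symmetry of the *rule*. They start from a profile with an automorphism and move voters along symmetric branches until the outcome is forced. We apply a similar argument to the Condorcet cycle and its mirror image. The six resulting branches give inequalities that can only hold with equality, which determines the lottery exactly. A small proof diagram on four alternatives then yields a contradiction. No solver was used, and all proofs can be checked by hand.

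## 2 Related Work

Aziz et al. [3] proved that no anonymous and neutral rule is PC-efficient and PC-strategyproof when preferences may contain ties. Brandl et al. [5] obtained the corresponding result for SD-efficiency and weak SD-strategyproofness with an SMT solver. For strict preferences, Brandt and Lederer [10] show that weak SD-strategyproofness admits many efficient rules.

The closest work is [11], which removed the need for ties from the PC impossibility. Two ingredients of our proof appear there. One is the profile of Lemma 5, which they use to show that random dictatorship is not PC-efficient. The other is the device of pinning down the lottery on a majority cycle by three inequalities and then playing two such lotteries against each other. In their setting the lotteries are uniform. In ours they depend on unknown coalition powers, which may differ between alternatives. Reasoning through decisive coalitions goes back to Arrow [1].

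Moulin [15] showed that Condorcet-consistency conflicts with participation, and [9] extends this to lotteries under stochastic dominance. Strict participation is due to Brandl, Brandt, and Hofbauer [6]. Our rule in Section 8 uses maximal lotteries [12], whose PC-efficiency is shown in [2].

## 3 Preliminaries

Let $A$ be a set of $m$ alternatives and $N$ a set of $n$ voters. A *profile* $R$ gives each voter $i$ a strict ranking $\succ_i$ of $A$. We write $abc$ for the ranking $a\succ b\succ c$. An alternative is *Pareto-dominated* if all voters rank the same other alternative above it.

A lottery $p$ gives probability $p_x$ to alternative $x$. We identify $x$ with the lottery that selects it surely. A *social decision scheme* (SDS) $f$ maps profiles to lotteries. For a ranking $\succ$, define the skew-symmetric bilinear form

$$\langle p,q\rangle_\succ=\sum_{x\succ y}(p_xq_y-p_yq_x).$$

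A voter with this ranking *PC-prefers* $p$ to $q$ if $\langle p,q\rangle_\succ\ge0$, and does so strictly if the inequality is strict. She strictly prefers her first alternative to every other lottery, and every other lottery to her last alternative. If $x\succ y$, then

$$\langle x-y,p\rangle_\succ=p_x+p_y+2\sum_{w:\;x\succ w\succ y}p_w. \tag{1}$$

**Definition 1.** An SDS $f$ is *PC-efficient* if there is no profile $R$ and lottery $q$ such that all voters PC-prefer $q$ to $f(R)$ and some voter does so strictly.

By (1), a PC-efficient SDS gives probability 0 to Pareto-dominated alternatives.

**Definition 2.** An SDS $f$ is *PC-strategyproof* if $\langle f(R),f(R')\rangle_{\succ_i}\ge0$ whenever $R'$ differs from $R$ only in the ranking of voter $i$.

An SDS is a *dictatorship* if it always selects the first alternative of one fixed voter. It is *anonymous* if it is invariant under renaming voters, and *neutral* if it commutes with renaming alternatives.

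## 4 Duels and Decisive Coalitions

In Sections 4 to 6, $f$ is a PC-efficient and PC-strategyproof SDS. We begin with profiles in which only two alternatives matter.

**Lemma 1.** For distinct $x,y$ and $S\subseteq N$ there is a number $\beta_{xy}(S)\in[0,1]$ with the following property. If all alternatives other than $x,y$ are Pareto-dominated in $R$, and $S$ is the set of voters preferring $x$ to $y$, then
$$f(R)=\beta_{xy}(S)\,x+(1-\beta_{xy}(S))\,y.$$

*Proof.* Every other alternative is dominated by $x$ or $y$. One at a time, let the voters move $x$ and $y$ to the top, keeping their relative order, and rank the rest in a fixed order. The dominations persist, so all outcomes are lotteries on $\{x,y\}$. The old and new rankings of the moving voter order such lotteries in the same strict way. Strategyproofness in both directions shows that the outcome does not change. The final profile depends only on $x$, $y$, and $S$. ∎

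Clearly $\beta_{xy}(S)+\beta_{yx}(N\setminus S)=1$. A coalition $S$ is *decisive for $x$* if $f(R)=x$ whenever all its members rank $x$ first. It is *decisive* if it is decisive for every alternative.

**Lemma 2.** If $\beta_{xy}(S)=1$ for some $y$, then $S$ is decisive for $x$.

*Proof.* Let the voters in $S$ rank $x$ first and $y$ second, and let all others rank $y$ first and $x$ last. By Lemma 1, the outcome is $x$.

Change the voters outside $S$, one at a time, to arbitrary rankings. The outcome stays $x$, since any change would benefit a voter who ranks $x$ last. Then change the voters in $S$ to arbitrary rankings with $x$ first. The outcome again stays $x$, since otherwise the moving voter would gain by reporting her old ranking. ∎

We use two consequences freely.

- If $S$ is decisive for $x$, then $\beta_{wx}(W)=0$ for all $w\ne x$ and all $W$ disjoint from $S$.
- If $\beta_{wx}(W)=0$ for one $w\neq x$, then this holds for all $w\neq x$, because $N\setminus W$ is decisive for $x$.

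## 5 Method: Symmetric Profiles on Three Alternatives

### 5.1 Restrictions

Let $T$ be a set of three alternatives. We extend rankings of $T$ to rankings of $A$ in one of two ways:

1. All other alternatives are placed at the bottom in a fixed order.
2. One further alternative is placed immediately below a fixed member of $T$, and the rest at the bottom in a fixed order.

In either case, everything outside $T$ is Pareto-dominated. So $f$ induces an SDS on $T$ that is PC-efficient and PC-strategyproof, and by Lemma 1 it has the same numbers $\beta$. The lemmas of this section apply to every such *restriction*.

PC preferences can be cyclic, but they are known to be transitive on three alternatives. Indeed, for lotteries on $\{x,y,z\}$,
$$\langle p,q\rangle_{xyz}=(1-p_z)(1-q_x)-(1-p_x)(1-q_z).$$
Hence they are represented by
$$U_{xyz}(p)=\frac{1-p_z}{1-p_x}\in[0,\infty].$$

**Lemma 3.** In a restriction, suppose that some voters who all have ranking $xyz$ change their reports. Then $U_{xyz}$ of the outcome does not increase.

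*Proof.* Change the reports one at a time and apply strategyproofness at each step. ∎

Write $o(t)=t/(1-t)$, with $o(1)=\infty$. Note that $o(t)>t$ for $t>0$.

**Lemma 4.** For distinct $x,y,z$ and every $S\subseteq N$, we have $\beta_{yz}(S)\le o(\beta_{xz}(S))$.

*Proof.* Let $S$ have ranking $xyz$ and all others $zxy$. Then $y$ is dominated, and $U_{xyz}$ of the outcome is $o(\beta_{xz}(S))$. If $S$ reports $yzx$, then $x$ is dominated, and $U_{xyz}$ of the outcome is $\beta_{yz}(S)$. Apply Lemma 3. ∎

### 5.2 Compromise Profiles

Let $x,y,z$ be distinct and let $p$ be a lottery with $p_x,p_z>0$. Put
$$D=(p_y+p_z)(y-x)+(p_x+p_y)(y-z). \tag{2}$$
For small $\eta>0$, $p+\eta D$ is a lottery, and $\langle p+\eta D,p\rangle=\eta\langle D,p\rangle$. By (1):

- $\langle D,p\rangle=0$ for a voter who ranks $x,y,z$ consecutively, in this order or its reverse;
- $\langle D,p\rangle>0$ for a voter who prefers $y$ to both $x$ and $z$.

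A *tripartition* is a partition of $N$ into three non-empty blocs.

**Lemma 5.** Let $(P,Q,M)$ be a tripartition. In a restriction to $\{x,y,z\}$, let $P$ have ranking $xyz$, let $Q$ have ranking $zyx$, and let $M$ rank $y$ first. Put $s=\beta_{xy}(P)$ and $t=\beta_{zy}(Q)$.

1. If $s\ge t$, the outcome is $sx+(1-s)y$, and $s\ge o(t)$.
2. If $t\ge s$, the outcome is $tz+(1-t)y$, and $t\ge o(s)$.

*Proof.* Let $p$ be the outcome. By (2) and efficiency, $p_x=0$ or $p_z=0$. Suppose that $p_z=0$.

If $Q$ has ranking $yzx$ instead, then $z$ is dominated and the outcome is $sx+(1-s)y$. Both rankings of $Q$ prefer $y$ to $x$. Lemma 3, applied in both directions, gives $p=sx+(1-s)y$.

If $P$ has ranking $yxz$ instead, then $x$ is dominated and the outcome is $tz+(1-t)y$. These voters can obtain $p$ by reporting $xyz$. Lemma 3 gives $(1-t)/t\ge1/s$, that is, $s\ge o(t)$.

So $p_z=0$ implies the conclusion of (1). Symmetrically, $p_x=0$ implies the conclusion of (2).

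Now let $s\ge t$. If the conclusion of (2) holds, then $s\ge t\ge o(s)$. This forces $s=t=0$, in which case the conclusion of (1) holds as well. The case $t\ge s$ is symmetric. ∎

For $s,t\in[0,1)$, define
$$\rho(s,t)=\begin{cases}1/(1-s)&\text{if }s\ge t,\\ 1-t&\text{if }s<t.\end{cases}$$
In Lemma 5, if $s,t<1$, then $U_{xyz}$ of the outcome is $\rho(s,t)$. The lemma also shows that $s=t$ only when both vanish. For all pairs that arise in this way, we therefore have $\rho(t,s)=1/\rho(s,t)$, and $\rho(s,t)=1-t$ whenever $s\le t$. Directly from the definition,
$$\rho(s,t)\ge1\quad\Longrightarrow\quad s=1-1/\rho(s,t). \tag{3}$$

### 5.3 The Condorcet Cycle

**Lemma 6.** Let $(X,Y,Z)$ be a tripartition and let $a,b,c$ be distinct. Suppose that $X$ is not decisive for $a$, $Y$ is not decisive for $b$, and $Z$ is not decisive for $c$. Put
$$\rho_a=\rho(\beta_{ba}(Y),\beta_{ca}(Z)),\quad \rho_b=\rho(\beta_{cb}(Z),\beta_{ab}(X)),\quad \rho_c=\rho(\beta_{ac}(X),\beta_{bc}(Y)).$$
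Then $\rho_a\rho_b\rho_c=1$. Moreover, in any restriction to $\{a,b,c\}$, the outcome $p$ of the profile
$$X:abc,\qquad Y:bca,\qquad Z:cab$$
satisfies
$$\frac{1-p_c}{1-p_b}=\rho_a,\qquad\frac{1-p_a}{1-p_c}=\rho_b,\qquad\frac{1-p_b}{1-p_a}=\rho_c.$$

*Proof.* By Lemma 2, all arguments of $\rho$ are below 1. So $\rho_a,\rho_b,\rho_c$ are finite and positive.

If $Y$ has ranking $bac$ instead of $bca$, we are in the situation of Lemma 5 with middle alternative $a$. The outcome then has $U_{bac}=\rho_a$. Since $Y$ can obtain $p$ by reporting $bca$, Lemma 3 gives $U_{bac}(p)\le\rho_a$. Rotating the blocs and alternatives gives
$$U_{bac}(p)\le\rho_a,\qquad U_{cba}(p)\le\rho_b,\qquad U_{acb}(p)\le\rho_c. \tag{4}$$

The left-hand sides are the three ratios in the statement. They are finite, so $p$ is not a single alternative, and their product is 1. Hence $\rho_a\rho_b\rho_c\ge1$.

Now apply the same argument to the mirror image, in which $(Y,b)$ and $(Z,c)$ exchange roles. This replaces each of the three numbers by its reciprocal, so $\rho_a\rho_b\rho_c\le1$. Thus the product is 1, and all inequalities in (4) are equalities. ∎

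## 6 Main Result

**Theorem 1.** If $m\ge4$ and $n\ge3$, every PC-efficient and PC-strategyproof SDS is a dictatorship.

Assume $m\ge4$ for the next three lemmas. In a tripartition $(X,Y,Z)$, say that $X$ *prevails for $a$* if
$$\beta_{ay}(X)\ge\beta_{wy}(W)\qquad\text{for all }W\in\{Y,Z\},\ y\ne a,\ w\notin\{a,y\}.$$

**Lemma 7.** If $X$ prevails for $a$ in a tripartition $(X,Y,\{i\})$, then $X$ is decisive for $a$.

*Proof.* Suppose not. For $x\ne a$, put
$$E_x=1-\beta_{ax}(X)=\beta_{xa}(Y\cup\{i\}).$$
These numbers are positive by Lemma 2. Since $X$ prevails, neither $Y$ nor $\{i\}$ is decisive for any alternative other than $a$.

*Step 1: three of the numbers $E_x$ coincide.* For distinct $x,y\neq a$, apply Lemma 6 with $(a,x,y)$ in place of $(a,b,c)$. Since $X$ prevails, $\rho_x=E_x$ and $\rho_y=1/E_y$. Hence $\rho_a=E_y/E_x$, and (3) gives
$$E_x\le E_y\quad\Longrightarrow\quad\beta_{xa}(Y)=1-E_x/E_y. \tag{5}$$

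Take three alternatives $b,c,d$ other than $a$, named so that $E_b\le E_c\le E_d$. Applying (5) to $(b,c)$ and to $(b,d)$ gives $E_c=E_d$. Applying it to $(c,d)$ gives $\beta_{ca}(Y)=0$. Then $\beta_{ba}(Y)=0$ as well, so $E_b=E_c$.

Call the common value $\varepsilon\in(0,1]$. By Lemma 6, for distinct $x,y\in\{b,c,d\}$, the cycle $X:axy$, $Y:xya$, $i:yax$ has outcome
$$(1-2t)a+tx+ty,\qquad\text{where } t=\frac{\varepsilon}{2+\varepsilon}\in\left(0,\tfrac13\right]. \tag{6}$$

*Step 2: four alternatives.* From now on, all alternatives other than $a,b,c,d$ stay at the bottom of every ranking in a fixed order, so they receive probability 0. Let $p$ be the outcome of the profile
$$R:\qquad X:abcd,\qquad Y:bcda,\qquad i:dcab.$$
Figure 1 shows three neighbours of $R$ in which only voter $i$ has changed. Each lies in a restriction, so its outcome is known.

```
                  R:  X: abcd   Y: bcda   i: dcab
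              /                |                 \
        i: dabc             i: cdab              i: cdba
   c just below b       d just below c       d just below c
   cycle on a,b,d       cycle on a,b,c       Lemma 5 on a,b,c
  (1-2t)a + tb + td    (1-2t)a + tb + tc      (1-ε)a + εb
```
*Figure 1: Proof diagram for Lemma 7. The first two outcomes follow from (6). The third uses that $X$ prevails.*

With ranking $dcab$, voter $i$ must not gain by reporting $dabc$. With ranking $cdab$ or $cdba$, she must not gain by reporting $dcab$. These three conditions read
$$t(p_d-p_b)+(1-2t)(p_c+p_d-p_b)\ge0, \tag{7}$$
$$t(p_c-p_b)+(1-2t)(p_c+p_d-p_b)\le0, \tag{8}$$
$$\varepsilon(p_c+p_d-p_a)+(1-\varepsilon)(1-p_a)\le0. \tag{9}$$

Suppose that $p_d>0$. Then $p_b>0$ by (8), and $p_a>0$ by (9). Take the direction $D$ from (2) with $(x,y,z)=(b,c,d)$. The voters in $X$ and $Y$ rank $b,c,d$ consecutively, so they are indifferent to a small move along $D$. For voter $i$, equation (1) gives
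$$\langle D,p\rangle=2p_a(p_c+p_d)>0.$$
This contradicts efficiency, so $p_d=0$.

Subtracting (8) from (7) gives $p_c\le p_d=0$, and then (7) gives $p_b=0$. Thus $f(R)=a$.

The voters in $Y$ rank $a$ last among the four alternatives. So the outcome remains $a$ when they switch, one at a time, to $dabc$. If voter $i$ now also reports $dabc$, then $b$ and $c$ are dominated, and the outcome becomes $(1-\varepsilon)a+\varepsilon d$. She strictly prefers this to $a$, a contradiction. ∎

**Lemma 8.** In a tripartition with at least two singleton blocs, some bloc is decisive for some alternative.

*Proof.* Suppose not. Choose a bloc $X$ and distinct alternatives $a,b$ that maximize $\beta_{ab}(X)$. Let $Y,Z$ be the other blocs, in either order. One of them is a singleton, so by Lemma 7 it suffices to show that $X$ prevails for $a$. The required inequalities for $y=b$ hold by maximality.

Let $c\notin\{a,b\}$ and apply Lemma 6. By maximality, $\rho_b=1-\beta_{ab}(X)$. If $\beta_{ac}(X)<\beta_{bc}(Y)$, then $\rho_c<1$, and hence $\rho_a>1/(1-\beta_{ab}(X))\geq 1$. By (3), this gives $\beta_{ba}(Y)>\beta_{ab}(X)$, contradicting maximality.

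So $\beta_{ac}(X)\ge\beta_{bc}(Y)$. Lemmas 5 and 4 now give
$$\beta_{ac}(X)\ge o(\beta_{bc}(Y))\ge\beta_{wc}(Y)\qquad\text{for all }w\ne c.$$
Exchanging $Y$ and $Z$ gives the same for $Z$. ∎

**Lemma 9.** If $X$ is decisive for some alternative $a$ and $|N\setminus X|\ge2$, then $X$ is decisive.

*Proof.* Split $N\setminus X$ into non-empty blocs $Y$ and $\{i\}$, and let $x\ne a$. By Lemma 7, it suffices to show that $X$ prevails for $x$. Let $W$ be $Y$ or $\{i\}$, and let $y\ne x$.

If $y=a$, then $\beta_{wy}(W)=0$ for all $w\neq y$, and there is nothing to prove.

Otherwise, choose $v\notin\{a,x,y\}$. Since $\beta_{ay}(X)=1$, Lemma 4 gives $\beta_{xy}(X)\ge\frac12$. Lemma 5 gives $1\ge o(\beta_{vy}(W))$, so $\beta_{vy}(W)\le\frac12\le\beta_{xy}(X)$. Lemmas 5 and 4 then yield
$$\beta_{xy}(X)\ge o(\beta_{vy}(W))\ge\beta_{wy}(W)\qquad\text{for all }w\ne y.\qquad∎$$

*Proof of Theorem 1.* Suppose that no single voter is decisive. For distinct voters $i,j$, Lemmas 8 and 9 show that one of $\{i\}$, $\{j\}$, and $N\setminus\{i,j\}$ is decisive. It must be the last. Hence all numbers $\beta_{wy}(\{i\})$ vanish, for every voter $i$.

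Let $S$ be an inclusion-minimal decisive coalition. Then $|S|\ge2$ and $S\ne N$. Pick $i\in S$ and consider the tripartition $(S\setminus\{i\},\,N\setminus S,\,\{i\})$. All numbers $\beta$ of the last two blocs vanish, so $S\setminus\{i\}$ prevails for every alternative. By Lemma 7 it is decisive, contradicting minimality. ∎

Dictatorships satisfy both axioms, so Theorem 1 is a characterization. Neither of its bounds can be lowered.

**Theorem 2.** If $m\le3$ or $n\le2$, there is an anonymous and neutral SDS that is PC-efficient and PC-strategyproof.

*Proof.* For $m\le3$, this is shown in [11], and the case $n=1$ is trivial.

For $n=2$, return $p=\frac12a+\frac12b$, where $a$ and $b$ are the voters' first choices. A misreport only moves probability from the voter's first choice to another alternative, which does not benefit her by (1).

For efficiency, note that no alternative is preferred by both voters to $a$, and none is preferred by both to $b$. Hence $\langle q,p\rangle_{\succ_1}+\langle q,p\rangle_{\succ_2}\le0$ for every lottery $q$. ∎

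## 7 Preferences with Ties

The form $\langle\cdot,\cdot\rangle$ and both axioms extend verbatim to weak orders, with $\succ$ denoting strict preference. The next statement removes anonymity and neutrality from the impossibility of Aziz et al. [3].

**Corollary 1.** Let $m\ge4$ and $n\ge3$, and let $f$ be a PC-efficient and PC-strategyproof SDS on profiles of weak orders. Then there is a voter $i$ such that $f$ only ever gives positive probability to her most preferred alternatives.

*Proof.* By Theorem 1, some voter $i$ is a dictator on strict profiles. Given any profile $R$, let $x$ be a most preferred alternative of $i$. Start from a strict profile in which $i$ ranks $x$ first and everyone else ranks it last. The outcome is $x$.

The outcome stays $x$ while the other voters switch, one at a time, to their preferences in $R$. Strategyproofness for $i$ then gives $\langle f(R),x\rangle_{\succ_i}\ge0$. So $f(R)$ gives probability 0 to every alternative that she ranks below $x$. ∎

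## 8 Participation

We return to strict rankings and let the electorate be any finite non-empty subset of $\mathbb N$.

**Definition 3.** An SDS $f$ satisfies *strict PC-participation* if the following holds whenever $R'$ arises from $R$ by adding a voter with ranking $\theta$. We have $\langle f(R'),f(R)\rangle_\theta\ge0$, and the inequality is strict unless $f(R)$ is her first alternative.

For $m\ge4$, no anonymous and neutral SDS satisfies PC-efficiency and strict PC-participation [11, Theorem 3]. We show that each of the two symmetry assumptions is needed.

**Theorem 3.** For every $m\geq 2$, there is an anonymous SDS that satisfies PC-efficiency and strict PC-participation. There is also a neutral one.

*Proof.* The rule gives almost all probability to one alternative. The remainder goes to a class of challengers, and every voter can move its size in her favour.

*The rule.* Let $K=m!$, and let $\Theta$ be the set of distinct rankings in $R$. Order $\Theta$ by priority in one of two ways:

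- for the anonymous rule, by a fixed order of all rankings;
- for the neutral rule, by the smallest voter who submits each ranking.

Both orders have the following property.

($*$) Suppose that a voter with ranking $\theta$ joins. If $\theta'$ preceded $\theta''$ before and $\theta''\ne\theta$, then $\theta'$ still precedes $\theta''$.

Let $a$ be the first alternative of the first ranking in $\Theta$. For $x\ne a$, let $\Sigma(x)$ be the set of rankings in $\Theta$ that place $x$ above $a$. If all these sets are empty, return $a$.

Otherwise, let $\Sigma$ be the lexicographically largest of these sets. This means that for every $\Sigma(x)\neq\Sigma$, the first ranking on which the two sets differ belongs to $\Sigma$. Put $C=\{x\neq a:\Sigma(x)=\Sigma\}$.

Let $\Theta_a$ be the set of rankings in $\Theta$ with $a$ first, and put $\Theta_0=\Theta\setminus(\Sigma\cup\Theta_a)$. Assign weights $w_\theta$ as follows:

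- each ranking in $\Sigma$ has weight $K$;
- each ranking in $\Theta_0$ has weight 1;
- the rankings in $\Theta_a$ share the weight $K|\Sigma|-|\Theta_0|>0$ equally.

Thus $\Sigma$ carries exactly half of the total weight $2K|\Sigma|$. Put
$$g(p,q)=\sum_{\theta\in\Theta}w_\theta\langle p,q\rangle_\theta.$$
By the minimax theorem, there are lotteries $q$ on $C$ with $g(x,q)\le0$ for all $x\in C$. They form a compact convex set. Let $q$ be its element of least Euclidean norm, which depends only on $\Theta$, $\Sigma$, and $a$.

Let $\mu=|\Sigma|-|\Theta\setminus\Sigma|$. Let $\nu$ be the number of voters whose ranking is in $\Sigma$ minus the number of other voters. Fix a strictly increasing function $\psi:\mathbb Z\to(1,2)$, and return
$$p=(1-\varepsilon)a+\varepsilon q,\qquad\text{where }\ \varepsilon=\frac{2^{\mu-K-1}\,\psi(\nu)}{10K^2}<\frac1{10K^2}\le\frac1{40}.$$
The first priority order makes this rule anonymous, and the second makes it neutral.

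*Efficiency.* If the rule returns $a$, then $a$ is a first choice, so it is efficient.

Otherwise, $g(x,a)=0$ for all $x\in C$. This gives $g(a,p)=0$, and $g(x,p)=\varepsilon g(x,q)\le0$ for $x\in C$.

For any other $y$, the set $\Sigma(y)$ misses a member of $\Sigma$ and all of $\Theta_a$. Its weight is thus at most $K(|\Sigma|-1)+|\Theta_0|\le K|\Sigma|-1$. Hence $g(y,a)\le-2$, and
$$g(y,p)\le-2(1-\varepsilon)+2K^2\varepsilon<0.$$
So $g(p',p)\le0$ for every lottery $p'$. Since all weights are positive, $p$ is PC-efficient.

*Participation.* Let a voter with ranking $\theta$ join, and mark the objects of the new profile with primes. Let $p$ and $p'$ be the old and new outcomes.

If $a'\ne a$, then $\theta$ has the highest priority by ($*$), so $a'$ is her first alternative. Since $p'_{a'}\geq\frac{39}{40}$ and $p_{a'}\leq\frac1{40}$,
$$\langle p',p\rangle_\theta\ge p'_{a'}(1-p_{a'})-(1-p'_{a'})>0.$$

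From now on, let $a'=a$. Suppose first that $p=a$. If she ranks $a$ first, then $p'=a$. If not, then $\Sigma'=\{\theta\}$ and $\langle p',p\rangle_\theta=\varepsilon'>0$.

Now let $p\ne a$. Put $\sigma=1$ if $\theta\in\Sigma'$, and $\sigma=-1$ otherwise. Then
$$\langle p',p\rangle_\theta=\sigma\varepsilon'(1-\varepsilon)-\varepsilon(1-\varepsilon')\langle q,a\rangle_\theta+\varepsilon\varepsilon'\langle q',q\rangle_\theta. \tag{10}$$

We claim that if $x\in C\setminus C'$, then $\sigma=1$ and $\theta$ places $x$ below $a$. To see this, take $x'\in C'$. The first ranking $\theta^*$ on which $\Sigma'(x)$ and $\Sigma'(x')$ differ belongs to $\Sigma'(x')$. If $\theta^*\ne\theta$, then by ($*$), $\Sigma(x')$ would be lexicographically larger than $\Sigma(x)=\Sigma$. So $\theta^*=\theta$, which proves the claim.

Three cases remain.

1. *$C\cap C'=\emptyset$.* By the claim, $\sigma=1$ and $\langle q,a\rangle_\theta=-1$. So (10) is at least $\varepsilon+\varepsilon'-3\varepsilon\varepsilon'>0$.

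2. *$C\cap C'\ne\emptyset$ and $\theta\in\Theta$.* Then $\Sigma'=\Sigma$, $q'=q$, $\mu'=\mu$, and $\nu'=\nu+\sigma$. Also $\langle q,a\rangle_\theta=\sigma$. So (10) equals $\sigma(\varepsilon'-\varepsilon)>0$.

3. *$C\cap C'\ne\emptyset$ and $\theta\notin\Theta$.* Then $\Sigma'\cap\Theta=\Sigma$, so $\mu'=\mu+\sigma$ and $\nu'=\nu+\sigma$. Hence $\sigma(\varepsilon'-\varepsilon)>\frac12\max(\varepsilon,\varepsilon')$. If $\sigma=1$, use $\langle q,a\rangle_\theta\le1$. If $\sigma=-1$, the claim gives $C\subseteq C'$, so $\langle q,a\rangle_\theta=-1$. Either way, (10) is at least $\sigma(\varepsilon'-\varepsilon)-\varepsilon\varepsilon'>0$. ∎

These rules are necessarily manipulable.

**Corollary 2.** For $m\ge4$, no SDS satisfies PC-efficiency, PC-strategyproofness, and strict PC-participation.

*Proof.* By Theorem 1, the electorate $\{1,2,3\}$ has a dictator. Let the dictator and a second voter rank $x$ first, and let the third voter rank something else first. The outcome is $x$ when the third voter participates. By efficiency, it is also $x$ when she abstains. ∎

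## 9 Conclusions and Future Work

The two impossibilities of [11] have different causes. The conflict between PC-efficiency and strategyproofness does not depend on symmetry: from three voters and four alternatives on, only dictatorships remain. The conflict with strict participation disappears once the rule may use a priority order over either voters or rankings.

The rules of Theorem 3 establish compatibility, but they give almost all probability to the favourite of a single ranking. It would be interesting to know how much better such rules can treat majorities, and whether they exist when preferences contain ties. The analogous question for stochastic dominance with ties, raised in [6], is not resolved by our methods. Finally, a description of all PC-efficient and PC-strategyproof rules for two voters or three alternatives would complement Theorem 1.
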